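\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{There is Only One Proper Partial Geometry\\ with $s=4$ and $\alpha=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\"Osterg{\aa}rd and Soicher proved that no partial geometry has parameters
$(s,t,\alpha)=(4,27,2)$. We extend their theorem to all $t$, and to
structures from which a few lines are missing. A pg$(4,t,2)$ has
$(t+1)(2t+1)$ lines. We show that if $t\ge 3$ and a strongly regular graph
with the parameters of its point graph contains $(t+1)(2t+1)-6$
edge-disjoint $5$-cliques, then $t=17$ and these cliques are lines of a
Haemers geometry. The number $6$ cannot be replaced by $7$. In particular,
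there is no pg$(4,12,2)$, and the McLaughlin graph has at most $1533$
edge-disjoint $5$-cliques. It also follows that exactly three proper partial
geometries have at most five points on a line. The proofs need no new
computation, but they use earlier computer results, including that for $t=27$.
\end{abstract}

\section{Introduction}

A \emph{partial geometry} pg$(s,t,\alpha)$, as defined by Bose \cite{B},
consists of points and lines such that
\begin{enumerate}
\item each line has $s+1$ points, and each point lies on $t+1$ lines;
\item no two points lie on two common lines; and
\item a point off a line $L$ is collinear with exactly $\alpha$ points of $L$.
\end{enumerate}
The geometry is \emph{proper} if $1<\alpha<\min\{s,t\}$. This excludes the
generalised quadrangles, the designs, the nets and their duals. Joining
collinear points gives the \emph{point graph}, which is strongly regular.
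For $s=4$ and $\alpha=2$ its parameters are
\begin{equation}
\label{eq:par}
(v,k,\lambda,\mu)=(10t+5,\;4t+4,\;t+3,\;2t+2),
\end{equation}
and any strongly regular graph with these parameters is called a
\emph{pseudogeometric} $(4,t,2)$-\emph{graph}. We refer to \cite{BVM} for
background.

A proper pg$(4,t,2)$ must have $t\in\{3,7,9,12,17,27\}$. De~Clerck \cite{DeC}
ruled out $t=3$, and Azarija and Marc \cite{AM75,AM95} showed that for $t=7$
and $t=9$ even the graph does not exist. For $t=17$ there is the geometry of
Haemers \cite{H}, which is determined up to isomorphism by its point graph
\cite{GRAPE}. For $t=12$, Spence \cite{Sp} showed that a graph found by Taylor
\cite{Ta} is not the point graph of a partial geometry. As far as we know, the
existence of a pg$(4,12,2)$ has remained open.

For $t=27$ the only pseudogeometric graph is the McLaughlin graph \cite{GS}.
\"Osterg{\aa}rd and Soicher \cite{OS} proved, in about $250$ core-years, that
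its edges cannot be partitioned into $1540$ cliques of size $5$, so that there
is no pg$(4,27,2)$. They went on to ask how many edge-disjoint $5$-cliques the
graph contains. Their theorem gives the upper bound $1539$, and Mathon
\cite{M97} had found $1120$.

The purpose of this paper is to prove the theorem of \cite{OS} for the whole
range of $t$, and in a quantitative form. We show that, for $t\ge3$, a set of
edge-disjoint $5$-cliques in a pseudogeometric $(4,t,2)$-graph either lies in a
Haemers geometry or falls short of a partial geometry by at least seven lines
(Theorem~\ref{thm:main}). The constant seven is attained. This completes the
classification of the proper partial geometries with $s\le4$
(Theorem~\ref{thm:small}).

The proof has three parts. The first is a completion lemma, in the spirit of
Bruck's theorem on nets \cite{Br}. The second determines the pseudogeometric
graphs for $t=12$ and $t=17$, by embedding an associated system of equiangular
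lines in the Leech lattice. The third is a short proof, by hand, of a
quantitative form of Spence's result for $t=12$.

The method of the second part has precedents. Akiyama \cite{Ak} combines an
embedding in a Niemeier lattice with a tight frame identity to exclude a
strongly regular graph. Djaljapayan, Liao and Yu \cite{DLY} use Niemeier
lattices to classify extremal systems of equiangular lines. Our
Lemma~\ref{lem:unique} may well overlap with their work, and we claim no
priority for it. We prove it in full because the main theorem depends on it.

\section{Candidate lines of a pg$(4,t,2)$}

Let $t\ge3$, and let $\Delta$ be a pseudogeometric $(4,t,2)$-graph with
adjacency matrix $A$. We write $\Delta(x)$ for the set of neighbours of a
vertex $x$. The \emph{candidate lines} are the $5$-cliques of $\Delta$.
The \emph{norm} of a vector $b$ is $|b|^2=(b,b)$.

The eigenvalues of $A$ are $4t+4$, $2$ and $-t-1$. Hence $2I-A+\frac25J$ is
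$t+3$ times the orthogonal projection onto the eigenspace for $-t-1$. Taking
traces, this eigenspace has dimension
\[
g=24-\frac{60}{t+3}.
\]
So there are vectors $\bar x$ spanning $\R^g$, one for each vertex $x$, with
Gram matrix $2I-A+\frac25J$. They have norm $12/5$, and for $x\ne y$ the inner
product $(\bar x,\bar y)$ is $-3/5$ or $2/5$ according as $x,y$ are adjacent or
not.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item We have $t\in\{3,7,9,12,17,27\}$.
\item We have $\sum_x\bar x=0$, and $\sum_x(b,\bar x)\bar x=(t+3)b$ for all
$b\in\R^g$.
\item A vertex outside a candidate line has exactly two neighbours in it.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ is an integer, $t+3$ divides $60$. The value $t=57$ gives $v=575$ and
$g=23$, contrary to the absolute bound $v\le g(g+3)/2$ for primitive strongly
regular graphs \cite{BVM}. Part~2 restates the description of the Gram matrix as
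a multiple of a projection. The sum of the five vectors of a candidate line has
norm $0$. Its inner product with $\bar y$, for an outside vertex $y$ with $m$
neighbours in the line, is $2-m$. This gives part~3.
\end{proof}

A \emph{packing} is a set $\cal P$ of candidate lines, no two of which share an
edge. Its \emph{deficiency} is $\delta=(t+1)(2t+1)-|{\cal P}|$, so that exactly
$10\delta$ edges are left uncovered. By Lemma~\ref{lem:basic}, the packings of
deficiency $0$ are precisely the line sets of the pg$(4,t,2)$'s with point graph
$\Delta$.

\begin{lemma}
\label{lem:complete}
Every packing of deficiency at most\/ $6$ is contained in a packing of
deficiency\/ $0$.
\end{lemma}

\begin{proof}
Suppose that $\cal P$ is a maximal packing with $1\le\delta\le6$. Let $H$ be the
graph of uncovered edges. By maximality, $H$ has no $5$-clique. The word
\emph{adjacent} will always refer to $\Delta$. Define the \emph{weight} $w(x)$
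so that $x$ lies on $t+1-w(x)$ lines of $\cal P$. Then $x$ has $4w(x)$
neighbours in $H$, and $\sum_xw(x)=5\delta$.

A line of $\cal P$ has four points in $\Delta(x)$ if it contains $x$, and two
otherwise. Counting the incidences between $\Delta(x)$ and $\cal P$ gives
\begin{equation}
\label{eq:weight}
\sum_{y\in\Delta(x)}w(y)=2\delta+2w(x).
\end{equation}
Next let $z\ne x$. From the common neighbours of $x$ and $z$, remove those on
the lines of $\cal P$ through $x$. By (\ref{eq:par}) and Lemma~\ref{lem:basic},
the number of $H$-neighbours of $x$ that are adjacent to $z$ is
\begin{equation}
\label{eq:local}
\begin{cases}
w(x)+2&\text{if $xz$ is an edge of $H$,}\\
w(x)&\text{if $xz$ is an edge of $\Delta$ but not of $H$,}\\
2w(x)&\text{if $x$ and $z$ are not adjacent.}
\end{cases}
\end{equation}

Assume first that no vertex has weight $1$. If $w(x)>0$, then
(\ref{eq:weight}) gives $8w(x)\le2\delta+2w(x)\le12+2w(x)$. So $w(x)=2$,
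$\delta=6$, and each vertex of positive weight in $\Delta(x)$ is an
$H$-neighbour of $x$. There are thus $15$ vertices of positive weight, and $H$
and $\Delta$ agree on them. By (\ref{eq:local}) they induce a strongly regular
graph with parameters $(15,8,4,4)$. The only such graph is the triangular graph
$T(6)$ \cite{BVM}, which has a $5$-clique, a contradiction.

Now let $x$ be any vertex of weight $1$, and let $Y$ be the set of its four
$H$-neighbours. By (\ref{eq:local}), $C=Y\cup\{x\}$ is a candidate line. For
$y\in Y$, let $e(y)$ be the number of $H$-neighbours of $y$ in $Y$. By
(\ref{eq:local}) again, $y$ has $w(y)+2-e(y)$ neighbours in $H$ that lie in
$\Delta(x)\setminus C$. These vertices have positive weight. No vertex arises
from two different $y$, since it would have three neighbours in $C$. Hence
\begin{equation}
\label{eq:14}
14\;\ge\;2\delta+2\;\ge\;\sum_{y\in Y}\bigl(2w(y)+2-e(y)\bigr).
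\end{equation}
A term with $e(y)=3$ is at least $1$. If $e(y)<3$, choose $z\in Y\setminus\{y\}$
with $yz$ not in $H$. Then $z$ is adjacent to all $e(y)+1$ of the $H$-neighbours
of $y$ in $C$. So $w(y)\ge e(y)+1$ by (\ref{eq:local}), and the term is at least
$e(y)+4$.

Let $m$ be the number of $y\in Y$ with $e(y)=3$. As $C$ is not a clique of $H$,
we have $m\le2$. The other vertices of $Y$ have $e(y)\ge m$, so the sum in
(\ref{eq:14}) is at least $m+(4-m)(m+4)$. For $m=0,1,2$ this is $16,16,14$.
Therefore $m=2$ and equality holds throughout. This shows that $\delta=6$, and
that
\begin{quote}
$(*)$ every vertex of weight $1$ has exactly two $H$-neighbours of weight $3$,
and these two are adjacent but not joined in $H$.
\end{quote}
Finally, take a vertex $y$ of weight $3$. Let $n$ be the number of vertices of
weight $3$ in $\Delta(y)$ that are not $H$-neighbours of $y$. By $(*)$, each
$H$-neighbour of $y$ of weight $1$ is adjacent to one of these $n$ vertices. By
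(\ref{eq:local}), at most $3n$ of the twelve $H$-neighbours of $y$ can therefore
have weight $1$. The total weight of $\Delta(y)$ is then at least
$(24-3n)+3n=24$, whereas (\ref{eq:weight}) says that it is $18$.
\end{proof}

\section{The general approach}

In this section $t$ is $12$ or $17$. We attach to $\Delta$ a lattice of rank
$21$ whose dual has no short vectors. This forces it to lie in the Leech lattice
$\Lambda$, and $\Delta$ can then be read off from the orthogonal complement,
which has rank only $3$. All lattices are positive definite, and the
\emph{minimal vectors} of $\Lambda$ are those of norm $4$. We use the following
known facts.

\begin{enumerate}
\item[(F1)] In dimension $d<25$, a set of vectors of norm $5/2$ with mutual inner
products $\pm1/2$ has size at most $24d/(25-d)$ \cite{LS}. For $d=20,21,22$ this
is $96$, $126$, $176$.
\item[(F2)] An even unimodular lattice of rank $24$ whose vectors of norm $2$ do
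not span $\R^{24}$ is isometric to $\Lambda$, and so has no vectors of norm $2$
\cite[Chs.~12 and 18]{CS}.
\item[(F3)] Each point of $\R^{24}$ is within distance $\sqrt2$ of $\Lambda$
\cite[Ch.~23]{CS}.
\item[(F4)] Each class of $\Lambda/2\Lambda$ contains a vector of norm at most
$8$. If its least norm is $8$, then it contains $24$ mutually orthogonal vectors
of norm $8$ \cite[Ch.~10]{CS}.
\item[(F5)] The group $\mathrm{Aut}(\Lambda)$ is transitive on the ordered triples
of minimal vectors with mutual inner products $-1$. This is a consequence of the
following standard orbit data (see \cite[Ch.~10]{CS} and \cite{Atlas}). The group
is transitive on minimal vectors. The stabilizer $Co_2$ of one of them, $v_1$,
acts transitively, with rank $6$, on the $47104$ minimal vectors $v$ with
$(v,v_1)=-1$. The stabilizer $McL$ of one of these, $v_2$, has orbits of lengths
$1$, $2025$, $15400$, $22275$, $7128$, $275$, on which $(v,v_2)=4,2,1,0,-1,-2$.
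\item[(F6)] A lattice $K$ of rank $3$ is generated by vectors $v_0,v_1,v_2,v_3$
with sum $0$, such that each $v_i$, and each $v_i+v_j$ with $i\ne j$, has least
norm in its class modulo $2K$. (Take an obtuse superbase \cite{CS92}.)
\end{enumerate}

\subsection{Embedding in the Leech lattice}

Take a vector $\infty$ of norm $5/2$ orthogonal to $\R^g$, and identify each
vertex $x$ with the vector $\bar x+\frac15\infty$. Let $X$ consist of these
vectors and $\infty$. The members of $X$ have norm $5/2$. Two of them have inner
product $-1/2$ if they are adjacent vertices, and $1/2$ otherwise. For $t=12$
there are $126$ of them, spanning $\R^{21}$, and for $t=17$ there are $176$,
spanning $\R^{22}$. It follows from Lemma~\ref{lem:basic} that, for all $b$ in
the span of $X$,
\begin{equation}
\label{eq:frame}
\sum_{x\in X}(b,x)x=(t+3)b,\qquad \sum_{x\in X}(b,x)^2=(t+3)|b|^2.
\end{equation}

\begin{lemma}
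\label{lem:short}
Let $b$ be a nonzero vector in the span of $X$.
\begin{enumerate}
\item If $(b,x)\in\Z+\frac12$ for all $x\in X$, then $|b|^2\ge21/10$ for $t=12$,
and $|b|^2\ge11/5$ for $t=17$.
\item If $(b,x)\in\Z$ for all $x\in X$, then $|b|^2>2$ for $t=12$, and
$|b|^2\ge5/2$ for $t=17$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 is immediate from (\ref{eq:frame}). For part~2, let $D$ be the set of
$x\in X$ with $(b,x)\ne0$. The rest of $X$ lies in the hyperplane $b^\perp$, so
(F1) gives $|D|\ge30$ for $t=12$, and $|D|\ge50$ for $t=17$. By
(\ref{eq:frame}), $|b|^2\ge2$ and $|b|^2\ge5/2$ respectively.

It remains to exclude $|b|^2=2$ when $t=12$. In that case $|D|=30$, and after
changing the signs of some members of $D$ we have $(b,x)=1$ for all $x\in D$.
Thus $15b=\sum_{x\in D}x$. Join two members of $D$ if their inner product is
$-1/2$. Taking the inner product of $15b$ with a member of $D$ shows that this
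graph has valency $2$.

The sum $\sigma$ of the vectors on a cycle of length $\ell$ satisfies
$|\sigma|^2=\ell^2/2$ and $(\sigma,b)=\ell$, so $\sigma=\ell b/2$. For a member
$y$ of $X$ orthogonal to $b$, the inner product $(\sigma,y)=0$ is a sum of $\ell$
terms $\pm1/2$. Hence $\ell$ is even, and there are at most seven cycles. The
vectors $x-b/2$, for $x\in D$, have Gram matrix $2I-A_D$, where $A_D$ is the
adjacency matrix of our graph. This matrix has rank at least $30-7=23$, which is
impossible in $\R^{21}$.
\end{proof}

For $t=12$, put $S=X$ and $r=2$. For $t=17$, let $S$ be the set of the $175$
vectors $\bar x$, and put $r=5$. In both cases $S$ spans a space $V$ of dimension
$21$. Define
\[
M=\Bigl\{\sum_{z\in S}a_zz\;:\;a_z\in\Z,\ \sum_{z\in S}a_z\equiv0\pmod r\Bigr\},
\]
and let $M^*\subset V$ be the dual lattice. The Gram matrix of $S$ is an integer
matrix with even diagonal, plus $\frac12J$ or $\frac25J$ respectively. So $M$ is
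an even lattice and $S\subset M^*$.

\begin{lemma}
\label{lem:embed}
Every nonzero vector of $M^*$ has norm greater than\/ $2$, and $M$ is isometric to
a sublattice of $\Lambda$.
\end{lemma}

\begin{proof}
Let $0\ne b\in M^*$. The numbers $(b,z)$, for $z\in S$, are all congruent modulo
$1$ to a single fraction $j/r$. For $t=12$, Lemma~\ref{lem:short} applies
directly. For $t=17$ we may assume that $j\in\{0,1,2\}$, replacing $b$ by $-b$ if
necessary. Apply Lemma~\ref{lem:short} to $b$, $b-\frac25\infty$ or
$b+\frac15\infty$ respectively. The inner products with $X$ lie in $\Z$ in the
first two cases, and in $\Z+\frac12$ in the third. Thus $|b|^2$ is at least
$\frac52$, $\frac52-\frac25$ or $\frac{11}5-\frac1{10}$, and each of these
exceeds $2$.

A positive definite rational quadratic space embeds in every positive definite
rational quadratic space whose dimension is larger by at least $3$
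\cite[\S\S63, 66]{OM}. So $M$ embeds in $E_8^3\otimes\Q$, where it lies in some
maximal even lattice $L$ of rank $24$. The maximal even lattices of a rational
space form a single genus \cite[\S91]{OM}, and $E_8^3$ is one of them. Hence $L$
is unimodular. The projection of $L$ onto $V$ lies in $M^*$, so each vector of
norm $2$ in $L$ is orthogonal to $V$. By (F2), $L$ is isometric to $\Lambda$.
\end{proof}

\subsection{Classifying point graphs}

From now on $M\subset\Lambda$. Let $K=\Lambda\cap V^\perp$, a lattice of rank $3$.

\begin{lemma}
\label{lem:K}
The lattice $K$ has a basis $v_1,v_2,v_3$ of minimal vectors with mutual inner
products $-1$, and there is a vector $\kappa\in V^\perp$, such that $S+\kappa$
consists of minimal vectors of $\Lambda$ and
\[
\bigl((\kappa,v_1),(\kappa,v_2),(\kappa,v_3)\bigr)=
\begin{cases}
(1,1,1)&\text{if $t=12$,}\\
(2,1,-1)&\text{if $t=17$.}
\end{cases}
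\]
\end{lemma}

\begin{proof}
Choose $z_0\in S$. By (F3) there is a vector $\kappa$ of norm at most $2$ with
$z_0+\kappa\in\Lambda$. The projection of $\kappa$ onto $V$ lies in $M^*$, so it
is zero by Lemma~\ref{lem:embed}. Thus $\kappa\in V^\perp$, and $\kappa$ has
integer inner products with $K$. Since differences of members of $S$ lie in $M$,
we have $S+\kappa\subset\Lambda$. These vectors are nonzero and have norm at most
$9/2$, so they are minimal. It follows that $|\kappa|^2=3/2$ for $t=12$, and
$|\kappa|^2=8/5$ for $t=17$.

Let $k\in K\setminus2K$, and let $p\in k+2\Lambda$ have norm at most $8$. The
projection of the lattice vector $(k-p)/2$ onto $V$ has norm at most $2$, so it
is zero. Hence $p\in k+2K$. As $K$ cannot contain $24$ orthogonal vectors, (F4)
shows that each nonzero class of $K/2K$ has least norm $4$ or $6$.

Take $v_0,\ldots,v_3$ as in (F6). In the identity
\[
|v_0|^2+|v_1|^2+|v_2|^2+|v_3|^2=|v_1+v_2|^2+|v_1+v_3|^2+|v_2+v_3|^2
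\]
every term is $4$ or $6$, so both sides equal $16$ or both equal $18$. After
renumbering, the Gram matrix of the basis $v_1,v_2,v_3$ is accordingly
\[
\begin{pmatrix}4&-2&-1\\-2&4&-1\\-1&-1&4\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}4&-1&-1\\-1&4&-1\\-1&-1&4\end{pmatrix}.
\]
Put $n_i=(\kappa,v_i)\in\Z$. Inverting the first matrix gives
\[
12|\kappa|^2=5n_1^2+5n_2^2+4n_3^2+6n_1n_2+4n_1n_3+4n_2n_3
\equiv(n_1+n_2)^2\pmod4 .
\]
This cannot equal $18$ or $96/5$. So the second matrix occurs, and
\[
10|\kappa|^2=2(n_1^2+n_2^2+n_3^2)+(n_1+n_2+n_3)^2 .
\]
We may permute $v_1,v_2,v_3$ and negate all three. Up to these changes, the only
triple $(n_1,n_2,n_3)$ giving $15$ is $(1,1,1)$, and the only triples giving $16$
are $(2,1,-1)$ and $(-2,2,0)$. In the last case replace $\kappa$ by
$\kappa+v_1$, which has the same norm and has triple $(2,1,-1)$.
\end{proof}

We now recall Taylor's construction \cite{Ta}. Let $h$ be a nondegenerate
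Hermitian form on $\F_{25}^3$. The triples of isotropic points for which
$h(x,y)h(y,z)h(z,x)$ is a nonsquare form a regular two-graph on $126$ points, on
which $PSU_3(5)$ acts transitively. Fix one isotropic point, and join two others
when they form such a triple with it. The resulting graph $\cal T$ is a
pseudogeometric $(4,12,2)$-graph.

\begin{lemma}
\label{lem:unique}
If $t=12$, then $\Delta$ is isomorphic to $\cal T$. If $t=17$, then $\Delta$ is
isomorphic to the point graph of the Haemers geometry.
\end{lemma}

\begin{proof}
Distinct minimal vectors have inner product at most $2$. Suppose that
$u\in\Lambda$ has norm $6$, and that $z,z'$ are minimal vectors with
$(z,u)=(z',u)=3$ and $z'\notin\{z,u-z\}$. Then $u-z'$ is also minimal, so
$(z,z')\in\{1,2\}$. Hence $z-u/2$ and $z'-u/2$ have norm $5/2$ and inner product
$\pm1/2$.

Let $W$ be the set of all minimal vectors whose inner products with $v_1,v_2,v_3$
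are those displayed in Lemma~\ref{lem:K}. Then
$S+\kappa\subseteq W\subset V+\kappa$. By (F5), up to isometry $W$ does not depend
on $\Delta$.

For $t=12$ take $u=v_1+v_2+v_3$, so that $\kappa=u/2$. The vectors of $W-\kappa$
lie in $V$, and by (F1) they span at most $126$ lines. These are therefore exactly
the lines spanned by the members of $X$. So this system of lines is unique up to
isometry, and it is the system obtained from $\cal T$. Its isometry group is thus
transitive on the lines. The graph $\Delta$ is recovered from the system and the
line of $\infty$, by choosing signs so that $(x,\infty)=1/2$ for all
$x\ne\infty$. Hence $\Delta\cong{\cal T}$.

For $t=17$ take $u=v_1+v_2$, and put $f=v_1-u/2$. Then $\kappa-u/2=f/5$. The
vectors of $W-u/2$ lie in the $22$-dimensional space $V+\R f$, and each has inner
product $1/2$ with $f$. Together with $f$ they satisfy the hypothesis of (F1), so
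$|W|\le175$ and $W=S+\kappa$. Thus $\Delta$ is the graph on $W$ in which two
vectors are joined when their inner product is $1$. So $\Delta$ is unique, and the
point graph of the Haemers geometry is an example.
\end{proof}

\subsection{Completing the case $t=12$}

Write $\F_{25}=\F_5(\iota)$ with $\iota^2=2$. For $a=a_1+a_2\iota$ and
$a'=a_1'+a_2'\iota$, put $N(a)=a^6=a_1^2-2a_2^2$ and $[a,a']=a_1a_2'-a_2a_1'$.
Take $h(x,y)=x_0y_2^5+x_2y_0^5-x_1y_1^5$, and fix the isotropic point $(0,0,1)$.
The vertices of $\cal T$ are then the vectors
$x=(1,\,a,\,\frac12N(a)+\beta\iota)$ with $a\in\F_{25}$ and $\beta\in\F_5$. We
call $a$ the \emph{position} of $x$. Two vertices $x,x'$ are adjacent when
\[
h(x,x')=\tfrac12N(a-a')+m(x,x')\iota,\qquad m(x,x')=\beta-\beta'+[a,a'],
\]
is a nonsquare, that is, when its norm $-N(a-a')^2-2m(x,x')^2$ is $\pm2$. So
distinct vertices are adjacent if and only if $a=a'$ or $m(x,x')=\pm N(a-a')$.

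\begin{lemma}
\label{lem:taylor}
Every\/ $5$-clique of $\cal T$ has two vertices with the same position.
Consequently, a packing in $\cal T$ has at most\/ $250$ lines.
\end{lemma}

\begin{proof}
Suppose that a $5$-clique has five distinct positions. Call $N(a-a')\ne0$ the
\emph{length} of the edge $xx'$, and write $x\to x'$ if $m(x,x')=N(a-a')$. Since
$m$ is antisymmetric, this makes the clique a tournament.

Consider three of its vertices $x,y,z$, with positions $a,b,c$. Let $P,Q,R$ be the
lengths of $xy,yz,zx$, and put
\[
D=m(x,y)+m(y,z)+m(z,x)=[b-a,c-a].
\]
We have $(b-a)(c-a)^5=\frac12(P+R-Q)-D\iota$. Taking norms gives
\begin{equation}
\label{eq:heron}
P^2+Q^2+R^2-2(PQ+QR+RP)=3D^2 .
\end{equation}

If $x\to y\to z\to x$, then $D=P+Q+R$, and (\ref{eq:heron}) becomes
\[
(P-R)^2-(P-R)(Q-R)+(Q-R)^2=0.
\]
As $-3$ is a nonsquare in $\F_5$, we get $P=Q=R$ and $D=3P\ne0$. Hence $a,b,c$ are
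not collinear over $\F_5$. Moreover $(b-a)(c-a)^5$, and so $c$, is determined by
$a$ and $b$. Since positions are distinct, each arc lies in at most one cyclic
triangle.

If $x\to y\to z$ and $x\to z$, then $D=P+Q-R$, and (\ref{eq:heron}) becomes
$D^2=-2PQ$. So $P$ and $Q$ have opposite quadratic characters, which means that
$Q=2P$ or $P=2Q$. If $Q=2P$, then $D=\pm P$ and $R\in\{2P,4P\}$. The other case is
symmetric, so in both cases
\begin{equation}
\label{eq:long}
R\in\{2P,2Q\}.
\end{equation}

If there is no cyclic triangle, number the vertices so that $i\to j$ whenever
$i<j$. In the sequence of edges $12,23,34,45,24,12$, consecutive lengths have
opposite characters. This is impossible, because there are five steps.

So there is a cyclic triangle, say with sides of length $Q$. Let $w$ be one of the
other two vertices. The three arcs between $w$ and the triangle all leave $w$ or
all enter $w$, for otherwise some arc of the triangle would lie in a second cyclic
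triangle. Each of these three arcs forms a directed path with a side of the
triangle, inside a transitive triangle, so its length has character opposite to
that of $Q$. Each is also the arc from source to sink of such a transitive
triangle, so (\ref{eq:long}) forces its length to be $2Q$. Thus the position $p$ of
$w$ satisfies $N(p-a)=N(p-b)=N(p-c)$, where $a,b,c$ are the positions of the cyclic
triangle. As $a,b,c$ are not collinear, these are two independent $\F_5$-linear
equations for $p$. The two vertices outside the triangle therefore have the same
position, a contradiction.

For the last assertion, note that only $25\cdot\binom52=250$ edges join two
vertices with the same position.
\end{proof}

\section{Results}

\begin{theorem}
\label{thm:main}
Let $t\ge3$, and let $\cal P$ be a set of at least $(t+1)(2t+1)-6$ edge-disjoint\/
$5$-cliques in a pseudogeometric $(4,t,2)$-graph. Then $t=17$, and $\cal P$ is a set
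of lines of a partial geometry isomorphic to the Haemers geometry. In particular,
\begin{enumerate}
\item the Haemers geometry is the only pg$(4,t,2)$ with $t\ge3$, up to isomorphism;
\item the McLaughlin graph has at most\/ $1533$ edge-disjoint\/ $5$-cliques.
\end{enumerate}
The first assertion is false if\/ $6$ is replaced by\/ $7$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:complete}, $\cal P$ extends to the line set of a pg$(4,t,2)$, and
by Lemma~\ref{lem:basic}, $t\in\{3,7,9,12,17,27\}$. There is no pg$(3,4,2)$
\cite{DeC}, and so, by duality, no pg$(4,3,2)$. There are no strongly regular graphs
with parameters $(75,32,10,16)$ or $(95,40,12,20)$ \cite{AM75,AM95}, which excludes
$t=7$ and $t=9$. There is no pg$(4,27,2)$ \cite{OS}. A pg$(4,12,2)$ would have $325$
lines, contrary to Lemmas~\ref{lem:unique} and~\ref{lem:taylor}.

Hence $t=17$. By Lemma~\ref{lem:unique}, the point graph is that of the Haemers
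geometry. Every pg$(4,17,2)$ with this point graph is isomorphic to the Haemers
geometry \cite{GRAPE}.

For the last assertion, join two $3$-subsets of a $7$-set when they meet in $0$ or
$2$ elements. This gives the well-known strongly regular graph with parameters
$(35,16,6,8)$, a pseudogeometric $(4,3,2)$-graph. The five $3$-subsets containing a
given pair form a clique. These $21=28-7$ cliques are edge-disjoint.
\end{proof}

\begin{theorem}
\label{thm:small}
Up to isomorphism, exactly three proper partial geometries have at most five points
on a line: the Haemers geometry and the two pg$(4,6,3)$'s of Mathon.
\end{theorem}

\begin{proof}
The pair $(s,\alpha)$ is $(3,2)$, $(4,2)$ or $(4,3)$, and Theorem~\ref{thm:main}
deals with $(4,2)$. The other two cases are known \cite{DeC,M81}, and we recall the
argument. The number $v$ of points and the multiplicity $g$ of the eigenvalue $-t-1$
are
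\[
v=\frac{(s+1)(st+\alpha)}{\alpha},\qquad
g=\frac{s(s+1-\alpha)(st+\alpha)}{\alpha(s+t+1-\alpha)} .
\]
Integrality leaves $t\in\{4,10\}$ for $(3,2)$, and $t\in\{6,18\}$ for $(4,3)$. The
larger values give $(v,g)=(64,8)$ and $(125,10)$, contrary to the absolute bound.
There is no pg$(3,4,2)$ \cite{DeC}, and there are exactly two pg$(4,6,3)$'s
\cite{M81}.
\end{proof}

The seven lemmas, and with them the nonexistence of a pg$(4,12,2)$, involve no
computer search. The two theorems also rely on the computer results of
\cite{AM75,AM95,OS,GRAPE} and, for Theorem~\ref{thm:small}, on the classification in
\cite{M81}. In particular, we have not found a proof by hand that there is no
pg$(4,27,2)$.

Nor have we determined the largest size of a packing in the McLaughlin graph, which
is now known to lie between $1120$ and $1533$. The example with $t=3$ shows that
Lemma~\ref{lem:complete} cannot be improved for all $t$ at once. A better upper bound
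must therefore use more about this graph than the counting identities
(\ref{eq:weight}) and (\ref{eq:local}) in their general form.

\end{document}
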